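\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator*{\EE}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\df}{\operatorname{def}}

\title[Gowers norms for morphic sequences]{Gowers norms for morphic sequences and sequences of linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every morphic sequence, and for every sequence of linear subword complexity, a power saving in exponential sums with linear phases implies a power saving in the Gowers norms of all orders. This fails under any superlinear bound on the complexity. For linearly recurrent sequences, such as fixed points of primitive substitutions, all Gowers norms of order at least $2$ are polynomially equivalent. For substitutions of Pisot type we deduce that orthogonality to linear phases already implies Gowers uniformity with a power saving. We also obtain for them an arithmetic regularity lemma with polynomial bounds, whose structured part lives on a torus of fixed dimension.
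\end{abstract}

\maketitle

\section{Introduction}

Morphic sequences, which are the codings of fixed points of substitutions, and sequences with $O(n)$ factors of each length $n$ are two standard enlargements of the class of automatic sequences. Between them they include the sequences computed by automata in linear recurrence numeration systems, Sturmian and Arnoux--Rauzy words, and the natural codings of all interval exchange transformations. (Definitions are given in Section \ref{sec:morphic}.)

Quantitative uniformity of such sequences goes back to Gelfond \cite{Gelfond}, who proved for the Thue--Morse sequence with values $\pm1$ an estimate of the form
\begin{equation}\label{eq:gelfond}
\sup_{\alpha\in\RR}\Big|\sum_{n<N}a(n)e(\alpha n)\Big|\ll N^{1-c}\quad\text{for some }c>0.
\end{equation}
Konieczny \cite{Kon} showed that this sequence is also \emph{highly Gowers uniform}, which means that
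\begin{equation}\label{eq:hgu}
\norm{a}_{U^d[N]}\ll_d N^{-c_d}\quad\text{with }c_d>0,\text{ for every }d\ge2.
\end{equation}
Such bounds are central to Spiegelhofer's proof that the Thue--Morse sequence has level of distribution $1$ \cite{Spi}. Fan and Konieczny \cite{FK} showed that \eqref{eq:gelfond} implies \eqref{eq:hgu} for $q$-multiplicative sequences. Byszewski, Konieczny and M\"ullner \cite{BKM} split each automatic sequence into a structured part and a part satisfying \eqref{eq:hgu}, and deduced \eqref{eq:hgu} for all automatic sequences orthogonal to the periodic ones.

Much less is known outside integer bases. Drmota, M\"ullner and Spiegelhofer \cite{DMS} proved a Gowers norm estimate for the Zeckendorf sum of digits, and used it to study this function along the primes. Jelinek \cite{Jel} obtained estimates of Gowers type for the sum of digits in numeration systems with the finiteness property, as a step towards extending \cite{BKM} to morphic sequences. On the qualitative side, Host, Kra and Maass \cite{HKM} showed that ergodic substitution systems, linearly recurrent systems and interval exchanges have no nilfactors other than rotations. The inverse theorem for the Gowers norms \cite{GTZ} does not give power savings, even in its quasipolynomial form \cite{LSS}.

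Our first result characterises \eqref{eq:hgu} in both classes, with no primitivity or Diophantine assumption.

\begin{alphatheorem}\label{thm:A}
Let $a\colon\NN_0\to\CC$ be a morphic sequence or a sequence of linear complexity. Then $a$ is highly Gowers uniform if and only if it satisfies \eqref{eq:gelfond}.
\end{alphatheorem}

In particular, the main estimate of \cite{BKM} follows from its case $d=2$, which is an exponential sum bound of the kind established in \cite{Mul}. Theorem \ref{thm:A} is a consequence of an inequality which holds at each scale.

\begin{alphatheorem}\label{thm:B}
Let $a$ be as in Theorem \ref{thm:A}, let $d\ge2$ and let $\varepsilon>0$. There is $c=c(a,d,\varepsilon)>0$ such that for all $N\geq 1$,
\begin{equation}\label{eq:main}
\norm{a}_{U^d[N]}\ll_{a,d,\varepsilon}\big(N^{\varepsilon}\norm{a}_{U^2[N]}\big)^{c}.
\end{equation}
If $a$ is linearly recurrent, and in particular if it is primitive morphic, this also holds with $\varepsilon=0$.
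\end{alphatheorem}

Thus linearly recurrent sequences satisfy an inverse theorem with polynomial bounds in which only linear phases appear: if $\norm{a}_{U^d[N]}\ge\delta$, then $|\EE_{n<N}a(n)e(\alpha n)|\gg\delta^{O(1)}$ for some $\alpha$, uniformly in $N$.

We say that a sequence is of \emph{Pisot type} if it is a coding of a fixed point of a primitive substitution $\sigma$ such that, for some $\lambda>1>\kappa>0$ and all letters $b$,
\begin{equation}\label{eq:pisot}
|\sigma^j(b)|=c_b\lambda^j+O(\kappa^j).
\end{equation}
This condition involves only the lengths. It covers primitive substitutions of constant length, irreducible Pisot substitutions, and their primitive extensions by finite automata. For these sequences a qualitative hypothesis is enough.

\begin{alphatheorem}\label{thm:C}
Let $a\colon\NN_0\to\CC$ be of Pisot type. If $\EE_{n<N}a(n)e(\alpha n)\to0$ as $N\to\infty$ for each $\alpha\in\RR$, then $a$ is highly Gowers uniform.
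\end{alphatheorem}

Without any orthogonality assumption we obtain a decomposition which is valid for all orders at once.

\begin{alphatheorem}\label{thm:D}
Let $a\colon\NN_0\to\CC$ be of Pisot type. There are constants $D,C$ and $c_d>0$ with the following property. For all $N\ge1$ and $0<\eta\le1/2$ we can write $a=a_{\mathrm{str}}+a_{\mathrm{uni}}$ on $[N]$, where $|a_{\mathrm{str}}|\le\norm{a}_\infty$ and
\[
a_{\mathrm{str}}(n)=F(n/N,n\xi),\qquad \norm{a_{\mathrm{uni}}}_{U^d[N]}\ll_d\eta^{c_d}\quad(d\ge2),
\]
for some $\xi\in(\RR/\ZZ)^D$ and some $F\colon[0,1]\times(\RR/\ZZ)^D\to\CC$ of Lipschitz norm $O(\eta^{-C})$.
\end{alphatheorem}

\begin{example}
Consider the substitution
\[
\mathtt A\mapsto\mathtt{AB},\qquad \mathtt B\mapsto\mathtt A\bar{\mathtt B}\mathtt{AAAA}
\]
on $\{\mathtt A,\mathtt B,\bar{\mathtt A},\bar{\mathtt B}\}$, extended so that it commutes with the involution given by the bar. Let $a$ be its fixed point beginning with $\mathtt A$, with unbarred letters coded by $1$ and barred letters by $-1$. The growth rate $1+\sqrt5$ is not a Pisot number.

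Let $S_j(b)$ be the exponential sum of the coding of $\sigma^j(b)$ at a given frequency. Passing from $j$ to $j+1$ multiplies the vector $(S_j(\mathtt A),S_j(\mathtt B)/\sqrt5)$ by a matrix
\[
\begin{pmatrix}1&\sqrt5z\\ p/\sqrt5&-z\end{pmatrix},\qquad |z|=1,\quad |p-1|\le4.
\]
Its operator norm is at most $1+\sqrt5$, and equality would force $p=-5$. By compactness, \eqref{eq:gelfond} holds, so $a$ is highly Gowers uniform. The generalised von Neumann theorem then shows that, for every $l$, the set $\{n<N:a(n)=1\}$ contains the expected number of $l$-term progressions up to an error $O_l(N^{2-c_l})$.
\end{example}

Linear complexity is the exact threshold for Theorem \ref{thm:A}.

\begin{alphatheorem}\label{thm:E}
Let $\varrho\colon\NN\to[1,\infty)$ tend to infinity. There is a sequence $a\colon\NN_0\to\{-1,0,1\}$ with $O(n\varrho(n))$ factors of length $n$ which satisfies \eqref{eq:gelfond}, and for which $\norm{a}_{U^3[N]}=N^{-o(1)}$ along a sequence of $N$ tending to infinity.
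\end{alphatheorem}

\begin{remark}
Two questions are not settled here. We do not know whether $N^\varepsilon$ can be removed from \eqref{eq:main} in general. Also, outside the Pisot case we do not decide which substitutions satisfy \eqref{eq:gelfond}; see \cite{BS} for estimates in that direction.
\end{remark}

The arguments of \cite{Kon,BKM,DMS,Jel} use recursions for Gowers averages, which depend on control of the carries in addition. We use only that factors recur at all scales. Recurrence lets us write the sequence as an average of Hilbert cubes $x+\{0,q_1\}+\dots+\{0,q_t\}$ on which it is constant, with few large ratios $q_{j+1}/q_j$. The shifts by the $q_j$ satisfy a logarithmic Sobolev inequality whose constant does not depend on $t$. This allows us to pass from information on one sparse cube to information on the whole interval, and so from $U^d$ to $U^{d-1}$.

The scheme of lowering the degree is due to Peluse \cite{Pel} and Peluse and Prendiville \cite{PP}. Splitting the generators of a cube into groups and applying the box inequality is how Green \cite{Green} treats Weyl sums with restricted digits. Further debts are recorded where they arise.

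\section{Gowers norms}

\subsection{Notation}

We write $[N]=\{0,\dots,N-1\}$ and $e(t)=e^{2\pi it}$, and $\norm t$ is the distance from $t\in\RR$ to $\ZZ$. Implicit constants may depend on the sequence under consideration and on the order $d$.

Throughout, $G=\ZZ/M\ZZ$ and $\widehat G=\frac1M\ZZ/\ZZ$. Norms of functions on $G$ refer to the uniform probability measure, and $\widehat f(\theta)=\EE_xf(x)e(-\theta x)$. For a probability measure $\mu$ on $G$ we put $\widehat\mu(\theta)=\EE_{b\sim\mu}e(-\theta b)$ and $f*\mu(x)=\EE_{b\sim\mu}f(x-b)$. Complex conjugation is denoted by $\mathcal C$.

\subsection{Basic facts and definitions}

Let $\Delta_hf(x)=f(x)\overline{f(x+h)}$, and for $h\in G^r$ let $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_r}$. The Gowers norms on $G$ are given by
\[
\norm f_{U^d}^{2^d}=\EE_{x\in G,\,h\in G^d}\Delta_hf(x).
\]
For a sequence $f$, let $f_N$ be $f1_{[N]}$ viewed as a function on $\ZZ/2N\ZZ$, and put $\norm f_{U^d[N]}=\norm{f_N}_{U^d}/\norm{1_{[N]}}_{U^d}$. This agrees with the usual definition, because reduction modulo $2N$ creates no new additive quadruples in $[N]$. The denominator lies in $[1/2,1]$.

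We use the triangle inequality, the Gowers--Cauchy--Schwarz inequality, and the invariance of $U^d$ under polynomial phases of degree less than $d$; see \cite[Section 2]{BKM} and \cite{Gow}. If $|f|\le1$, then
\begin{equation}\label{eq:basic}
\max|\widehat f|\le\norm f_{U^2}\le\max|\widehat f|^{1/2},\qquad \norm f_{U^d}^{2^d}\le\norm f_1.
\end{equation}

Given two $r$-tuples $b,b'$ and $\omega\in\{0,1\}^r$, let $b^\omega$ have $i$-th entry $b_i$ if $\omega_i=0$ and $b_i'$ otherwise. Suppose that $b_1,\dots,b_r$ are independent random variables and that $b'$ is an independent copy of $b$. If $|g_i|\le1$ and $g_i$ does not depend on $b_i$, then $r$ applications of the Cauchy--Schwarz inequality give the \emph{box inequality}
\begin{equation}\label{eq:box}
\Big|\EE_b\Phi(b)\prod_{i=1}^rg_i(b)\Big|^{2^r}\le\EE_{b,b'}\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}\Phi(b^\omega).
\end{equation}

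\begin{lemma}\label{lem:intervals}
Let $d\ge2$.
\begin{enumerate}
\item If $f\colon\ZZ/2N\ZZ\to\CC$ and $|f|\le1$, then $\norm{f1_{[N]}}_{U^d}\ll\norm f_{U^d}^{c}$ with $c=c(d)>0$.
\item Suppose that $[N]$ is partitioned into intervals with lengths in $[H,CH]$, and that the $U^d$ norm of $f$ on each of them is at most $\eta$. Then $\norm f_{U^d[N]}\ll_C\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), approximate $1_{[N]}$ within $O(\rho)$ in $L^1$ by a trapezoid whose Fourier coefficients have $\ell^1$ norm $O(\rho^{-1/2})$, as in \cite[Section 2.3]{BKM}. This gives the bound $O(\rho^{-1/2}\norm f_{U^d}+\rho^{1/2^d})$, and we take $\rho=\norm f_{U^d}$.

For (2), split the sum over parallelepipeds according to the intervals containing the vertices. Only $O_C((N/H)^{d+1})$ tuples of intervals occur. Each contributes $O_C(\eta^{2^d}H^{d+1})$ by the Gowers--Cauchy--Schwarz inequality.
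\end{proof}

\subsection{Fourier analysis and reductions}

The next two lemmas concern large Fourier coefficients of derivatives. The first is due to Gowers \cite{Gow}, and the second is a standard step in degree lowering \cite{PP}. We include their short proofs.

\begin{lemma}\label{lem:quad}
Let $F_1,\dots,F_k\colon G\to\CC$ be bounded by $1$, and let $S\subset G$ have density $\beta$. Suppose that $|\widehat{\Delta_hF_l}(\varphi_l(h))|\ge\delta$ for all $h\in S$ and $l\le k$. Then there are at least $(\beta\delta^{2k})^4M^3$ quadruples in $S^4$ such that $h_1+h_2=h_3+h_4$ and $\varphi_l(h_1)+\varphi_l(h_2)=\varphi_l(h_3)+\varphi_l(h_4)$ for all $l$.
\end{lemma}

\begin{proof}
Put $F=F_1\otimes\dots\otimes F_k$, $\mathbf 1=(1,\dots,1)$ and $B_y(h)=1_S(h)e(\sum_l\varphi_l(h)y_l)$. Expanding the product of the squared Fourier coefficients gives
\[
\beta\delta^{2k}\le\EE_{x,y\in G^k}\ \EE_{s,h\in G}\Delta_yF(x+s\mathbf 1)\overline{\Delta_yF(x+(s+h)\mathbf 1)}B_y(h).
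\]
The inner average has modulus at most $\max|\widehat{B_y}|\le\norm{B_y}_{U^2}$. The number of quadruples in question is $M^3\EE_y\norm{B_y}_{U^2}^4$, so H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:lowrank}
Let $r\geq1$ and $|u|\le1$. Let $\varphi=\varphi_1+\dots+\varphi_r$, where $\varphi_i\colon G^r\to\widehat G$ does not depend on the $i$-th coordinate. Then
\[
\EE_{h\in G^r}|\widehat{\Delta_hu}(\varphi(h))|^2\le\norm u_{U^{r+1}}^2.
\]
\end{lemma}

\begin{proof}
The left side equals $\EE_{x,y}\EE_h\Delta_h\Delta_yu(x)\prod_ie(\varphi_i(h)y)$. For fixed $x,y$, all factors except the one evaluated at $x+h_1+\dots+h_r$ omit some $h_i$. By \eqref{eq:box}, the expression is at most $\EE_y\norm{\Delta_yu}_{U^r}\le\norm u_{U^{r+1}}^2$.
\end{proof}

\section{Morphic sequences}\label{sec:morphic}

\subsection{Definitions}

A sequence has \emph{linear complexity} if it has $O(n)$ distinct factors of length $n$. It is \emph{linearly recurrent} if, for some $K$ and all $n$, each factor of length $n$ occurs in each factor of length $Kn$. For a non-periodic linearly recurrent sequence, $K$ can be enlarged so that distinct occurrences of a factor of length $n$ are at least $n/K$ apart \cite{DHS}.

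Let $\sigma$ be a substitution on a finite alphabet, and suppose that $\sigma(b_0)$ begins with $b_0$ and $|\sigma^j(b_0)|\to\infty$. The words $\sigma^j(b_0)$ converge to a fixed point $\mathbf x$. A sequence is \emph{morphic} if it equals $\tau(\mathbf x)$ for a map $\tau$ from letters to $\CC$. We may and do assume that $\sigma$ erases no letter \cite[Theorem 7.7.1]{AS} and that every letter occurs in $\mathbf x$. If some power of $\sigma$ maps each letter to a word containing all letters, then $\sigma$ is \emph{primitive}. In that case $\mathbf x$, and hence $\tau(\mathbf x)$, is linearly recurrent \cite{DHS}.

For each letter $b$ there are $\lambda_b\ge1$ and $e_b\in\NN_0$ with $|\sigma^j(b)|\asymp (j+1)^{e_b}\lambda_b^j$ \cite{SS}. We call $b$ \emph{exponential} if $\lambda_b>1$, and \emph{polynomial} otherwise.

\subsection{Exponential growth}

Morphic sequences need not have linear complexity. When $b_0$ is exponential, the following local bound is an adequate substitute.

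\begin{lemma}\label{lem:local}
Let $a$ have linear complexity, or be morphic with $b_0$ exponential. There is $K\geq1$ such that for all $N\ge2$ and $n\ge m\ge K(\log N)^K$, each factor of $a|_{[N]}$ of length $n$ contains at most $Km\log(2n/m)$ distinct factors of length $m$.
\end{lemma}

\begin{proof}
Only the morphic case needs proof. Choose $J\ll\log N$ with $|\sigma^J(b_0)|\ge N$, and consider the derivation tree of $\sigma^J(b_0)$. A node of type $(b,j)$ is an interval carrying the word $\sigma^j(b)$, and it has $O(1)$ children.

Consider the lengths $|\sigma^j(b)|$ with $j\le J$. For polynomial $b$ they sum to $(\log N)^{O(1)}$, and for exponential $b$ they grow geometrically. Hence, for large $K$, those smaller than $m$ have sum $O(m)$, and only $O(\log(2n/m))$ pairs $(b,j)$ give a length in $[m,n]$.

Let $I\subset[N]$ be an interval of length $n$. For a subinterval of length $m$, let $v$ be the lowest node containing it. The subinterval straddles a boundary between two children of $v$. If $v\subset I$, there are $O(\log(2n/m))$ possible types for $v$, and each accounts for $O(m)$ factors.

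Otherwise $v$ contains an endpoint of $I$, say the left one. The boundary is then the left end of a right sibling of a node on the path from the root to that endpoint. These siblings are consecutive intervals, and there are $O(1)$ of them on each level. Those shorter than $m$ have total length $O(m)$, and only $O(\log(2n/m))$ of the others are contained in $I$. So $O(m\log(2n/m))$ subintervals of $I$ arise in this way. The right endpoint is symmetric.
\end{proof}

\subsection{Polynomial growth}

The remaining morphic sequences can be treated directly.

\begin{proposition}\label{prop:poly}
If $a$ is morphic and $b_0$ is polynomial, then $a$ is the sum of a periodic sequence and a highly Gowers uniform sequence.
\end{proposition}

\begin{proof}
Call a uniformly bounded family $(w_j)_{j\ge0}$ of non-empty complex words \emph{tame} if, for some $Q$, the following holds for large $j$ in each residue class modulo $Q$. The word $w_j$ consists of a fixed number of pieces. The length of the $t$-th piece is a polynomial in $j$, and this piece differs from a prefix of a fixed periodic sequence $f_t$ by an error whose $U^d$ norm is $O_d(j^{-c_d})$, with $c_d>0$, for every $d\geq2$. Tameness is preserved by shifting the index, by reversing the words, and by concatenating two families term by term.

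We claim that if $(w_j)$ is tame, then $w_0w_1w_2\cdots$ is the sum of a periodic and a highly Gowers uniform sequence.

The starting positions of the pieces are eventually periodic modulo any integer. We may therefore group the $w_j$ into blocks, each made of the same number of words, so that the following holds for large $i$. The $i$-th block consists of intervals $P_{i,1},\dots,P_{i,T}$. Their endpoints are polynomials in $i$, with a common degree $k\geq1$ and a common leading coefficient $A$. At a position $n\in P_{i,t}$ the word equals $f_t(n)$ plus an error as above, with $f_t$ periodic and independent of $i$.

By Lemma \ref{lem:intervals}(2), applied to the blocks in dyadic ranges of $i$, the errors form a highly Gowers uniform sequence. Multiplication by a periodic sequence preserves \eqref{eq:hgu}. It therefore suffices to prove the claim for the indicator of $E_t=\bigcup_iP_{i,t}$.

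If $k=1$, then $E_t$ is eventually periodic. If $k\ge2$, the endpoints of $P_{i,t}$ are $A(i+\beta)^k+O(i^{k-2})$ and $A(i+\beta')^k+O(i^{k-2})$, where $\beta\le\beta'\le\beta+1$. So, with $O(N^{1-1/k})$ exceptions, $n<N$ lies in $E_t$ exactly when $(n/A)^{1/k}\in[\beta,\beta')+\ZZ$. By Fej\'er approximation and the Erd\H os--Tur\'an inequality, it is enough to show that $e(l(n/A)^{1/k})$ satisfies \eqref{eq:hgu} uniformly in $1\le|l|\le N^{1/10}$.

Difference the phase $d-1$ times, and discard the terms in which a shift or an argument is smaller than $N^{1-\rho}$ in absolute value, where $\rho>0$ is small. The resulting phase has a monotone derivative, whose modulus is $\gg N^{1/k-1-d\rho}$ and is $o(1)$. The Kusmin--Landau inequality bounds the sum over $n$ by $O(N^{1-1/k+d\rho})$. This proves the claim. It also shows that the family $(w_0\cdots w_j)_j$ is tame, and by reversal so is $(w_j\cdots w_0)_j$.

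Since all letters are polynomial, each strongly connected component of the graph of $\sigma$ is a single vertex or a simple cycle. After replacing $\sigma$ by a power, we can order the letters so that $\sigma(b)$ contains $b$ at most once and otherwise contains only smaller letters. If $\sigma(b)=ubv$, then
\[
\sigma^j(b)=\sigma^{j-1}(u)\cdots\sigma(u)\,u\,b\,v\,\sigma(v)\cdots\sigma^{j-1}(v).
\]
By induction on $b$, every family $(\tau\sigma^j(b))_j$ is tame. Finally, $\sigma(b_0)=b_0v$ and $\mathbf x=b_0\,v\,\sigma(v)\,\sigma^2(v)\cdots$, so the claim applies to $a$.
\end{proof}

\subsection{Exponential sums in the Pisot case}

The use of return words to detect eigenvalues and to produce cancellation in the next proof follows Host \cite{Host} and Bufetov and Solomyak \cite{BS}.

\begin{proposition}\label{prop:pisot}
Let $a$ be of Pisot type. There are $D,C,c>0$ such that the following holds for all large $N$ and all $N^{-c}\le\eta\le1/2$. There exist $\xi_1,\dots,\xi_D\in\RR$ such that every $\alpha\in[0,1]$ with $|\EE_{n<N}a(n)e(\alpha n)|\ge\eta$ has the form
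\[
\alpha=k_1\xi_1+\dots+k_D\xi_D+O\Big(\frac1{\eta N}\Big),\qquad k_l\in\ZZ,\quad|k_l|\le\eta^{-C}.
\]
Under the hypothesis of Theorem \ref{thm:C}, there is no such $\alpha$.
\end{proposition}

\begin{proof}
Assume that $|a|\le1$. The constant $\kappa<1$ may increase from line to line.

Cutting $\mathbf x$ before each occurrence of $b_0$ produces a finite set $\mathcal R$ of return words. For $u\in\mathcal R$, the word $\sigma(u)$ is a concatenation of return words, and this defines a primitive substitution on $\mathcal R$. Put $q_j(u)=|\sigma^j(u)|$.

The sequence $q_j(u)$ satisfies a monic linear recurrence over $\ZZ$. The non-zero characteristic roots which occur in it are algebraic integers, and they are permuted, with multiplicities, by Galois conjugation. By \eqref{eq:pisot}, $\lambda$ is simple and the other roots have modulus less than $1$. Hence they are the conjugates of $\lambda$. So for $j\ge j_0$ all the $q_j(u)$ satisfy the recurrence given by the minimal polynomial of $\lambda$, whose degree we call $D$. Fix $u_0\in\mathcal R$. By irreducibility, each sequence $(q_j(u))_{j\geq j_0}$ is a rational combination of the first $D$ shifts of $(q_j(u_0))_{j\geq j_0}$.

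Fix $\alpha$. For a word $w$ put
\[
X_j(w)=\EE_{n<|\sigma^j(w)|}\tau(\sigma^j(w)_n)e(\alpha n),\qquad Y_j=\max_b|X_j(b)|.
\]
Then $|X_j(w)|\le Y_j$ for all $w$, and $Y_j$ is non-increasing. Call the level $j$ \emph{good} if $\norm{\alpha q_j(u)}<\varepsilon_0$ for all $u\in\mathcal R$, where $\varepsilon_0$ is a small constant. Call it \emph{bad} otherwise.

\emph{Bad levels.} Choose $\ell_0$ so that each $\sigma^{\ell_0}(b)$ contains all words $ub_0$ with $u\in\mathcal R$. Then $\sigma^{j+\ell_0}(b)$ contains two blocks $\sigma^j(b_0)$ at distance $q_j(u)$. If $j$ is bad, their contributions partly cancel for some $u$. Thus, for a constant $c_0>0$,
\begin{equation}\label{eq:bad}
Y_{j+\ell_0}\le(1-c_0)Y_j.
\end{equation}

\emph{Runs of good levels.} Suppose that $j,\dots,j+\ell$ are good, where $j\ge j_0$ and $\ell$ is at least a large constant $\ell_1$. On this range let $n_i(u)$ be the integer nearest to $\alpha q_i(u)$. As $\varepsilon_0$ is small, these integers satisfy the recurrence and the rational relations above. Extend them to all $i\ge j$ by the recurrence. The limit $\alpha_0=\lim_i n_i(u)/q_i(u)$ does not depend on $u$. The solution $\alpha q_i(u)-n_i(u)$ of the recurrence is bounded for $j\le i\le j+\ell$. Separating its expanding and contracting parts, we get
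\begin{equation}\label{eq:eigen}
|\alpha-\alpha_0|\ll\lambda^{-j-\ell},\qquad|\alpha_0q_i(u)-n_i(u)|\ll\kappa^{i-j}\quad(i\ge j).
\end{equation}

Now put $i=j+\lfloor\ell/2\rfloor$. For $j+\ell/4\le i'\le i$ we have $\norm{\alpha q_{i'}(u)}\ll\kappa^\ell$. Hence the vector $(X_{i'+1}(u))_{u\in\mathcal R}$ is obtained from $(X_{i'}(u))_{u\in\mathcal R}$ by applying a fixed primitive stochastic matrix, up to an error $O(\kappa^\ell Y_j)$. It follows that, for some $\gamma$ with $|\gamma|\le Y_j$,
\begin{equation}\label{eq:gamma}
X_i(u)=\gamma+O(\kappa^\ell Y_j)\qquad(u\in\mathcal R).
\end{equation}

A prefix of $\mathbf x$ made of return words is a concatenation of words $\sigma^{i'}(u)$, with $O(1)$ of them for each $i'\ge0$. Let $w$ be any factor of $\mathbf x$ made of consecutive return words. By \eqref{eq:eigen}, the blocks $\sigma^i(u)$ in $\sigma^i(w)$ start at positions $p$ with $\norm{\alpha_0p}\ll\kappa^\ell$. Summing \eqref{eq:gamma} over these blocks gives
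\begin{equation}\label{eq:model}
X_i(w)=\gamma\EE_{n<|\sigma^i(w)|}e((\alpha-\alpha_0)n)+O(\kappa^\ell Y_j).
\end{equation}

If $j+\ell+1$ is bad, then \eqref{eq:eigen} forces $|\alpha-\alpha_0|\asymp\lambda^{-j-\ell}$. Apart from $O(1)$ letters at its ends, $\sigma^{j+2\ell-i}(b)$ is made of return words. So in this case \eqref{eq:model} gives, for $\ell_1$ large enough,
\begin{equation}\label{eq:run}
Y_{j+2\ell}\le\kappa^\ell Y_j.
\end{equation}

\emph{Conclusion.} Let $L=\lfloor\frac14\log_\lambda N\rfloor$ and start with $j=j_0$. As long as $[j,L]$ contains a bad level, write the first one as $j+\ell+1$. Replace $j$ by $j+2\ell$ if $\ell\ge\ell_1$, and by $j+\ell_1+\ell_0$ otherwise. By \eqref{eq:bad} and \eqref{eq:run}, we stop at some $j\le2L+O(1)$ with $Y_j\ll e^{-c_1j}$, where $c_1>0$.

For $\alpha$ as in the statement we have $\eta\le Y_j+O(N^{-1/2})$. Hence $j\le J:=\lfloor C_1\log(1/\eta)\rfloor$ for a constant $C_1$, and $J\le L/2$ if $c$ is small. The levels $j,\dots,L$ are good, so \eqref{eq:model} with $\ell=L-j$ yields
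\[
\EE_{n<N}a(n)e(\alpha n)=\gamma\EE_{n<N}e((\alpha-\alpha_0)n)+O(N^{-c_2})
\]
for a constant $c_2>0$. Taking $c<c_2$, we find that $|\gamma|\gg\eta$ and $|\alpha-\alpha_0|\ll1/(\eta N)$.

Let $\xi_l$ be the limit of $n_{i'}/q_{i'}(u_0)$ for the solution $(n_{i'})_{i'\ge J}$ of the recurrence whose initial vector is the $l$-th unit vector. Then $\alpha_0=\sum_ln_{J+l-1}(u_0)\xi_l$, and the coefficients are $O(\lambda^J)$. This proves the first assertion.

Replacing $\alpha$ by $\alpha_0$ changes the left side of \eqref{eq:gamma} by $O(\lambda^{-\ell/2})$. Summing over blocks as before, we get $\EE_{n<N'}a(n)e(\alpha_0n)=\gamma+O(N^{-c_2})$ for all $N'\ge N$. Since $|\gamma|\gg N^{-c}$, these averages do not tend to $0$ as $N'\to\infty$. This proves the second assertion.
\end{proof}

\section{Derivation of the main theorems}

\subsection{Cubical functions}

Let $1\le q_1\le\dots\le q_t\le M$ be integers, where $t\ge0$, and let $x\in G$. The \emph{Hilbert cube} with base point $x$ and generators $q_j$ is the law $\mu$ of $x+\sum_j\epsilon_jq_j\in G$, where the $\epsilon_j$ are independent and uniform in $\{0,1\}$. We regard the generators as part of the data. Put $q_0=1$ and $q_{t+1}=M$. For $R\ge8$, the \emph{defect} of $\mu$ is
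\[
\df_R(\mu)=\prod_{j=0}^t\max\Big(1,\frac{q_{j+1}}{Rq_j}\Big).
\]

\begin{definition}
A function $u\colon G\to\CC$ with $|u|\le1$ is \emph{$(R,B)$-cubical} if there is a random pair $(z,\mu)$, where $z\in\CC$, $|z|\le1$ and $\mu$ is a Hilbert cube, such that $\EE\df_R(\mu)^{1/4}\le B$ and
\[
\EE_{x\in G}u(x)F(x)=\EE\Big(z\int F\,d\mu\Big)\qquad\text{for all }F\colon G\to\CC.
\]
\end{definition}

The class of $(R,B)$-cubical functions is convex and is preserved by translations and by changes of sign. The next two statements are proved in Sections \ref{sec:cubes} and \ref{sec:lowering}, respectively.

\begin{proposition}\label{prop:cubical}
Let $|a|\le1$.
\begin{enumerate}
\item If $a$ is linearly recurrent, there are $R,B$ such that $a_N$ is $(R,B)$-cubical for all $N$.
\item If $a$ is as in Lemma \ref{lem:local} and $\varepsilon>0$, there is $R=R(a,\varepsilon)$ such that $a_N$ is $(R,O_\varepsilon(N^\varepsilon))$-cubical for all $N$.
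\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:lower}
Let $d\ge3$ and $R\ge8$. There are $c=c(d,R)>0$ and $C=C(d)$ such that every $(R,B)$-cubical function $u$ satisfies
\[
\norm u_{U^d}\le4\big(B^{C}\norm u_{U^{d-1}}\big)^c.
\]
\end{theorem}

It is essential below that $C$ does not depend on $R$.

\subsection{Uniformity and decomposition}

In this subsection we assume Proposition \ref{prop:cubical} and Theorem \ref{thm:lower}, and we normalise $a$ so that $|a|\le1$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $a$ is linearly recurrent, apply Theorem \ref{thm:lower} repeatedly to $a_N$, with the $R$ and $B$ of Proposition \ref{prop:cubical}(1).

If $a$ is as in Lemma \ref{lem:local}, we use induction on $d$, the case $d=2$ being trivial. Let $c'$ be an exponent which works for $d-1$ and $\varepsilon/2$. By Proposition \ref{prop:cubical}(2) we can choose $R$ so that $a_N$ is $(R,B)$-cubical with $B^{C(d)}\ll N^{\varepsilon c'/2}$. Theorem \ref{thm:lower} then gives \eqref{eq:main} with exponent $c'c(d,R)$.

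In the remaining case Proposition \ref{prop:poly} applies. Since $a$ takes finitely many values, $\norm a_{U^2[N]}\gg1/N$ unless $a$ vanishes on $[N]$. This gives \eqref{eq:main} when the periodic part is zero, and also when $N$ is bounded. If the periodic part is non-zero, then $\norm a_{U^2[N]}\gg1$ for large $N$, and \eqref{eq:main} is trivial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}]
By \eqref{eq:basic} and phase invariance, \eqref{eq:gelfond} is equivalent to a power saving in $\norm a_{U^2[N]}$. So Theorem \ref{thm:A} follows from Theorem \ref{thm:B} with $\varepsilon$ small enough. Under the hypothesis of Theorem \ref{thm:C}, Proposition \ref{prop:pisot} with $\eta=N^{-c}$ gives \eqref{eq:gelfond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We may assume that $N$ is large. Let $\rho=\eta^{C'}$, where $C'$ is a large constant. Take $c$ and $\xi$ from Proposition \ref{prop:pisot}, choosing $\xi$ arbitrarily if $\eta<N^{-c}$. Put
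\[
\chi(t,y)=(1-|t|/\rho)_+\prod_{l=1}^D(1-\norm{y_l}/\rho)_+,\qquad A=\sum_{m\in\ZZ}\chi(m/N,m\xi).
\]
The pigeonhole principle gives $A\gg\rho^{D+1}N$. Hence
\[
F(t,y)=\frac1A\sum_{n<N}a(n)\chi(t-n/N,\,y-n\xi)
\]
has Lipschitz norm $O(\rho^{-D-2})$. On $[N]$, the function $a_{\mathrm{str}}(n)=F(n/N,n\xi)$ equals $a_N*\nu$, where $\nu$ is the probability measure $\nu(m)=\chi(m/N,m\xi)/A$. In particular $|a_{\mathrm{str}}|\le\norm a_\infty$.

If $\eta<N^{-c}$, then $\nu$ is the point mass at $0$ and $a_{\mathrm{uni}}=0$. Otherwise Proposition \ref{prop:pisot} shows that $\widehat\nu(\theta)=1+O(\eta)$ whenever $|\widehat{a_N}(\theta)|\ge\eta$. So all Fourier coefficients of $u=(a_N-a_N*\nu)/2$ are $O(\eta)$, and $\norm u_{U^2}\ll\eta^{1/2}$. By Proposition \ref{prop:cubical}(1) and convexity, $u$ is $(R,B)$-cubical with $R,B$ depending only on $a$. Repeated use of Theorem \ref{thm:lower}, followed by Lemma \ref{lem:intervals}(1), completes the proof.
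\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $f(x)=\operatorname{sgn}\cos(2\pi\sqrt2x^2)$, so that $f(0)=1$. By Fej\'er approximation and Weyl's inequality, there are $0<c<1$ and $H_0$ such that
\[
\sup_\alpha\Big|\sum_{x<H}f(x)e(\alpha x)\Big|\le H^{1-c}\qquad(H\ge H_0).
\]
Since $f$ correlates with $e(\sqrt2x^2)$, we also have $\norm f_{U^3[H]}\gg1$.

Choose integers $H_0\le H_1\le\cdots$ tending to infinity so slowly that $H_j\ll j+1$ and $H_j\ll\inf_{n\ge2^j}\varrho(n)$. Put $Q_j=\prod_{i<j}2H_i$. For $n=\sum_jx_jQ_j$ with $0\le x_j<2H_j$, define
\[
a(n)=\prod_jf(x_j)1_{[H_j]}(x_j).
\]

Each block of length $Q_j$ starting at a multiple of $Q_j$ is either zero or $\pm a|_{[Q_j]}$. So for $Q_j\le n<Q_{j+1}$ there are at most $9Q_{j+1}\le18H_jn\ll n\varrho(n)$ factors of length $n$. For $Q_j\le N<Q_{j+1}$, the sum in \eqref{eq:gelfond} is at most $\sum_{i\le j}2H_iQ_i^{1-c}\ll N^{1-c}\log (2N)$.

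No carries occur when two points of the support of $a$ are added. Therefore the sum over parallelepipeds which defines $\norm a_{U^3[Q_j]}$ factors over the digits. This gives $\norm a_{U^3[Q_j]}\ge e^{-O(j)}=Q_j^{-o(1)}$.
\end{proof}

\section{Hilbert cubes in words}\label{sec:cubes}

To prove Proposition \ref{prop:cubical}, we construct a random Hilbert cube in $[N]$ on which $a$ is constant and whose mean is the uniform measure on $[N]$. We then let $z$ be half the value of $a$ on the cube.

Both constructions rest on the same operation. Suppose that disjoint intervals $I$ and $I+q$, with $q>0$, carry the same word. Adding the generator $q$ to a random cube for $I$ produces a random cube for $I\cup(I+q)$.

\subsection{Linearly recurrent sequences}

\begin{proof}[Proof of Proposition \ref{prop:cubical}(1)]
Let $T$ be large in terms of the recurrence constant $K$. If $a$ is not periodic, define the \emph{tiles of level $j$} to be the intervals between consecutive occurrences of the prefix $v_j$ of length $T^j$. These form nested partitions of $\NN_0$, and tiles of level $j$ have lengths in $[T^j/K,KT^j]$.

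If a tile of level $j$ carries the word $w$, then every occurrence of $wv_j$ begins with such a tile. By linear recurrence, every tile of level $j+1$ contains at least two tiles of level $j$ carrying $w$. If $a$ has period $p$, the intervals $[ipT^j,(i+1)pT^j)$ have the same properties, with $K=p$.

For a tile of level $0$, take a uniformly random point. For a tile of level $j+1$, group its subtiles of level $j$ by the word which they carry. Choose a group with probability proportional to its total length, and then a uniformly random pair of distinct tiles in that group. Apply the operation above to this pair. The new generator lies in $[T^j/K,KT^{j+1}]$. Thus, with $R=K^2T^2$, the cubes built for a tile of level $j$ contained in $[N]$ have defect $O(N/T^j)$.

The interval $[N]$ is a disjoint union of $O(1)$ points and of tiles, with $O(1)$ tiles of each level. Choosing one of these with probability proportional to its length, we get
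\[
\EE\df_R(\mu)^{1/4}\ll\sum_{T^j\le KN}(T^j/N)^{3/4}\ll1.\qedhere
\]
\end{proof}

\subsection{Low local complexity}

Without uniform recurrence some intervals have no twin, but there are few of them. The count of first occurrences in the next proof is familiar from data compression \cite{KNP}.

\begin{lemma}\label{lem:match}
Let $T\ge2$ be an integer, let $w$ be a word of length $n\ge T^3$, and put $m=\lfloor n/T\rfloor$. Suppose that $w$ has at most $K'm$ distinct factors of length $2m$, where $K'\ge1$. Then $w$ can be cut into pieces of length at most $n/T^2$ so that all but $O(K'T)$ of them are matched in pairs. Matched pieces carry the same word and have length $m'=\lfloor n/T^2\rfloor$.
\end{lemma}

\begin{proof}
Let $P$ be the set of positions at which a factor of length $m$ occurs for the first time. If $p\in P\cap[m,n-2m]$, then each factor of length $2m$ starting in $(p-m,p]$ also occurs there for the first time. Hence an $m$-separated subset of $P\cap[m,n-2m]$ has at most $K'$ elements. It follows that $P+[m]$ is covered by $O(K'T)$ cells of the form $[im',(i+1)m')$.

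Cut $w$ into $T$ blocks of length $m$ and a remainder of length less than $T$. Identify each block with the first occurrence of the word it carries, and cut it along the boundaries of the cells. Each block yields copies of full cells and at most two shorter pieces. The copies of full cells carry only $O(K'T)$ distinct words. We can match them so that at most one copy of each word is left over.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cubical}(2)]
Let $T$ be a large integer and put $n_*=T^3+TK(\log N)^K$, with $K$ as in Lemma \ref{lem:local}. Lemma \ref{lem:match} applies, with $K'=2K\log(2T)$, to every factor of $a|_{[N]}$ of length $n\ge n_*$. The lengths $\ell$ of its unmatched pieces satisfy
\begin{equation}\label{eq:unmatched}
\sum(\ell/n)^{3/4}\ll KT^{-1/2}\log T.
\end{equation}
We take $T$ so large that this sum is at most $1$.

For each factor of $a|_{[N]}$, of length $n$, we define recursively a random cube and a random cost $X$. If $n<n_*$, take a uniformly random point and put $X=n$. Otherwise choose a piece with probability proportional to its length $\ell$.
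\begin{itemize}
\item If the piece is unmatched, take its cube and multiply its cost by $n/\ell$.
\item If it is matched, apply the operation above to the pair and leave the cost unchanged. The new generator lies in $[\ell,n]$, and $n/\ell\le4T^2$.
\end{itemize}

Put $\beta=\log2/(2\log T)$, so that $\ell^\beta\le n^\beta/2$ for every piece. Induction and \eqref{eq:unmatched} give $\EE X^{1/4}\le n_*^{1/4}n^\beta$.

Now start from the whole word $a|_{[N]}$. Regard the final passage to a single point as one more unmatched step. Then $X$ is the product of the length ratios over all unmatched steps. The ratio of two consecutive terms of $1,q_1,\dots,q_t,N$ is at most $(4T^2)^2$ times the product of the length ratios of the unmatched steps between them. With $R=16T^4$ and $M=2N$, it follows that $\df_R(\mu)\le2X$. It remains to take $T$ so large that $\beta\le\varepsilon/2$.
\end{proof}

\section{A logarithmic Sobolev inequality}\label{sec:lsi}

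In this section $\mu$ is a Hilbert cube with generators $q_1,\dots,q_t$, and
\begin{equation}\label{eq:weight}
w(\theta)=\sum_{j=1}^t\sin^2(\pi q_j\theta),\qquad\Lambda=R\,\df_R(\mu)^3.
\end{equation}
We have $|\widehat\mu|^2\le e^{-w}$ and $w(\theta-\theta')\le2w(\theta)+2w(\theta')$. For $s\ge0$, the function $e^{-sw}$ is the Fourier transform of a symmetric probability measure $\pi_s$. It is obtained by taking, independently for each $j$, a Poisson number of steps $\pm q_j$ with mean $s/2$.

\begin{lemma}\label{lem:lsi}
There is $C_R$, depending only on $R$, such that every $f\colon G\to[0,\infty)$ with $\norm f_2=1$ satisfies
\[
\EE f^2\log f^2\le C_R\sum_\theta w(\theta)|\widehat f(\theta)|^2+\log\Lambda.
\]
\end{lemma}

\begin{proof}
Put $\mathcal E_j=\norm{f-f(\cdot-q_j)}_2^2$, so that $\sum_{j=1}^t\mathcal E_j=4\sum_\theta w(\theta)|\widehat f(\theta)|^2$. Let $U_j$ be the uniform probability measure on $[q_j]$. Define $g_0=f^2$ and $g_j=g_{j-1}*U_j$. As $q_{t+1}=M$, we have $g_{t+1}=1$. Hence $\EE f^2\log f^2=\sum_{j=0}^tI_j$, where
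\[
I_j=\EE g_j\log g_j-\EE g_{j+1}\log g_{j+1}
=\EE_{s\in[q_{j+1}]}\EE_xg_j(x-s)\log\frac{g_j(x-s)}{g_{j+1}(x)}.
\]
Fix $j$, and write $q=q_j$ and $Q=q_{j+1}$.

We first bound the ratio in the logarithm. We have $g_j=h*U_j$ for some $h\ge0$. For $s\in[Q]$, each integer in $s+[q]$ has at least $\min(s+1,q,Q-s)$ representations as a sum of an element of $[Q]$ and an element of $[q]$. Therefore
\[
g_j(x-s)\le\rho(s)g_{j+1}(x),\qquad\rho(s)=\frac Q{\min(s+1,q,Q-s)}.
\]
Since $\sum_{i=1}^q\log(q/i)\le q$, we obtain
\begin{equation}\label{eq:trivial}
I_j\le\EE_s\log\rho(s)\le\log(Q/q)+2.
\end{equation}
If $Q/q>R^2$, the right side is at most $3\log(Q/Rq)$, because $R\ge8$. For $j=0$ we have $\rho(s)=q_1$, so $I_0\le\log q_1$. Thus the index $0$ and the indices with $Q/q>R^2$ together contribute at most $\log\Lambda$. It remains to prove that $I_j\ll_R\mathcal E_j$ when $j\ge1$ and $Q\le R^2q$.

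Let $0\le v\le q$. The values of $\sqrt{f^2*U_j}$ at $x$ and at $x-v$ are the normalised Euclidean norms of two lists of $q$ values of $f$. The second list is obtained from the first by replacing $f(x-s)$ with $f(x-s-q)$ for $s<v$. So the squared difference of the two values is at most
\[
\frac1q\sum_{s<v}|f(x-s)-f(x-s-q)|^2.
\]
The function $(y,z)\mapsto(\sqrt y-\sqrt z)^2$ is convex, and $g_j$ is an average of translates of $f^2*U_j$. Hence $\norm{\sqrt{g_j}-\sqrt{g_j}(\cdot-v)}_2^2\le\mathcal E_j$. The triangle inequality extends this, up to a factor $O_R(1)$, to all $|v|\le Q$. Using convexity again, we get
\[
\norm{\sqrt{g_j}(\cdot-s)-\sqrt{g_{j+1}}}_2^2\ll_R\mathcal E_j\qquad(s\in[Q]).
\]

For $\rho\ge1$ and $0\le y\le\rho$ we have $y\log y-y+1\ll(1+\log\rho)(\sqrt y-1)^2$. Apply this with $y=g_j(x-s)/g_{j+1}(x)$, multiply by $g_{j+1}(x)$ and average. Since $g_j$ and $g_{j+1}$ have the same mean, this gives $I_j\ll_R\mathcal E_j\EE_s(1+\log\rho(s))$. By \eqref{eq:trivial}, the last average is $O_R(1)$.
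\end{proof}

We now integrate along the semigroup, in the spirit of Gross \cite{Gross}. The outcome is a finitary relative of the $L^p$-improving property of Cantor--Lebesgue measures \cite{Christ}.

\begin{proposition}\label{prop:hyper}
There is an integer $m=m(R)\ge1$ such that every $v\colon G\to[0,\infty)$ satisfies
\[
\sum_\theta e^{-mw(\theta)}|\widehat v(\theta)|^2\le\Lambda\norm v_1\norm v_2.
\]
\end{proposition}

\begin{proof}
Assume that $\norm v_1=1$. Put $y(s)=\log\norm{v*\pi_s}_2^2\geq0$ and $f=v*\pi_s/\norm{v*\pi_s}_2$. Jensen's inequality gives $\EE f^2\log f^2\ge-2\log\EE f=y(s)$. By Lemma \ref{lem:lsi},
\[
y'(s)=-2\sum_\theta w(\theta)|\widehat f(\theta)|^2\le-\frac2{C_R}\big(y(s)-\log\Lambda\big).
\]
Therefore $y(s)\le\log\Lambda+y(0)/2$ for $s\ge C_R$. Take $m\ge2C_R$ and $s=m/2$.
\end{proof}

\section{Degree lowering}\label{sec:lowering}

We now prove Theorem \ref{thm:lower}. Put $r=d-2\geq1$ and $\delta=\norm u_{U^d}^{2^d}$, and assume that $\delta>0$.

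For $h\in G^r$ choose $\varphi(h)\in\widehat G$ maximising $|\widehat{\Delta_hu}|$, and let $S$ be the set of $h$ for which the maximum is at least $\delta/2$. Since $\delta=\EE_h\norm{\Delta_hu}_{U^2}^4$, it follows from \eqref{eq:basic} that
\begin{equation}\label{eq:start}
\EE_h1_S(h)|\widehat{\Delta_hu}(\varphi(h))|\ge\delta/2.
\end{equation}
For $h,h'\in G^r$ put
\[
\square(h,h')=\prod_{\omega\in\{0,1\}^r}1_S(h^\omega),\qquad
\partial\varphi(h,h')=\sum_{\omega\in\{0,1\}^r}(-1)^{|\omega|}\varphi(h^\omega).
\]
We will show that $\square=1$ and $\partial\varphi=0$ for many pairs $(h,h')$. Lemma \ref{lem:lowrank} will then apply.

\subsection{Passing to one cube}

By \eqref{eq:start}, we have $\EE_xu(x)F(x)\ge\delta/2$, where
\[
F(x)=\EE_h\chi(h)e(-\varphi(h)x)\prod_{\omega\in\{0,1\}^r\setminus\{0\}}\mathcal C^{|\omega|}u(x+\omega\cdot h)
\]
for a suitable $\chi$ with $|\chi|=1_S$. We have $|F|\le1$ and $u$ is $(R,B)$-cubical. So Markov's inequality provides a Hilbert cube $\mu$ with
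\[
\Big|\int F\,d\mu\Big|\ge\delta/4,\qquad\df_R(\mu)\le(4B/\delta)^4.
\]

Distribute the generators $q_j$ of $\mu$ among $r+1$ lists according to the residue of $j$ modulo $r+1$. Let $\mu_0,\dots,\mu_r$ be the corresponding cubes with base point $0$, and let $w_0,\dots,w_r$ be their weights \eqref{eq:weight}. Directly from the definition, $\df_{R^{r+1}}(\mu_i)\le\df_R(\mu)$. Thus Proposition \ref{prop:hyper} holds for each $w_i$, with an integer $m=m(d,R)$ and with
\begin{equation}\label{eq:Lambda}
\Lambda=R^{r+1}(4B/\delta)^{12}.
\end{equation}

The measure $\mu$ is the law of $x_0+b_0+\dots+b_r$, where $x_0$ is fixed and the $b_i\sim\mu_i$ are independent. Write $b=(b_1,\dots,b_r)$, and substitute $h=y-b$ in $\int F\,d\mu$, so that $y$ is uniform in $G^r$. The factor indexed by $\omega\ne0$ is now evaluated at
\[
x_0+b_0+\omega\cdot y+\sum_{i\ge1,\ \omega_i=0}b_i,
\]
so it omits at least one of $b_1,\dots,b_r$. Apply \eqref{eq:box} for fixed $y$ and $b_0$, with
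\[
\Phi(b)=\chi(y-b)\,e\big(-\varphi(y-b)(x_0+b_0+b_1+\dots+b_r)\big).
\]
Averaging over $b_0$ and $y$, we obtain
\begin{equation}\label{eq:sparse}
(\delta/4)^{2^r}\le\EE_{y,b,b'}\square(y-b,y-b')\,\big|\widehat{\mu_0}\big(\partial\varphi(y-b,y-b')\big)\big|.
\end{equation}

\subsection{From sparse boxes to all boxes}

Put $W=e^{-4mw_0}$, so that $W\ge|\widehat{\mu_0}|^{8m}$. For symmetric probability measures $\nu_1,\dots,\nu_r$ on $G$, define
\[
Z(\nu_1,\dots,\nu_r)=\EE\,\square(h,h')W(\partial\varphi(h,h')).
\]
Here $h$ is uniform, and the differences $h_i'-h_i\sim\nu_i$ are independent of each other and of $h$. By \eqref{eq:sparse} and Jensen's inequality,
\begin{equation}\label{eq:Z0}
Z\ge(\delta/4)^{2^{r+3}m}\qquad\text{when }\widehat{\nu_i}=|\widehat{\mu_i}|^2\text{ for all }i.
\end{equation}

We will replace each $\nu_i$ by the uniform measure. The key point is that $W$ is an integral of products of \emph{non-negative} functions, to which Proposition \ref{prop:hyper} applies. Hypercontractivity is used in a similar way in lower bounds for locality sensitive hashing \cite{MNP}.

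Let $\iota(\theta)=(e(q\theta))_q$, where $q$ runs over the generators of $\mu_0$, and view this as a point of a Euclidean space. Then
\[
W(\theta-\theta')=e^{-m|\iota(\theta)-\iota(\theta')|^2}
=\int g(\iota(\theta)-\zeta)\,g(\iota(\theta')-\zeta)\,d\zeta,
\]
where $g(\zeta)$ is the positive multiple of $e^{-2m|\zeta|^2}$ with $\int g^2=1$.

Fix $i$, and let $z$ denote the variables $h_l,h_l'$ with $l\ne i$. We can write
\[
\square(h,h')=1_{S_z}(h_i)1_{S_z}(h_i'),\qquad\partial\varphi(h,h')=\psi_z(h_i)-\psi_z(h_i'),
\]
where $\psi_z$ is the alternating sum of $\varphi$ over the other $r-1$ coordinates. Put $v_{z,\zeta}(x)=1_{S_z}(x)g(\iota(\psi_z(x))-\zeta)\ge0$. Then
\begin{equation}\label{eq:rep}
Z=\EE_z\int\sum_\theta\widehat{\nu_i}(\theta)|\widehat{v_{z,\zeta}}(\theta)|^2\,d\zeta,
\qquad\EE_z\int\norm{v_{z,\zeta}}_2^2\,d\zeta\le1.
\end{equation}
This has two consequences, whatever the other measures $\nu_l$ are.

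First, let $Z'$ be obtained from $Z$ by changing $\widehat{\nu_i}$ from $|\widehat{\mu_i}|^2$ to $e^{-mw_i}$. Since $e^{-mw_i}\ge|\widehat{\mu_i}|^{2m}$, H\"older's inequality in \eqref{eq:rep} gives $Z'\ge Z^m$.

Second, let $Z''$ be obtained from $Z'$ by changing $\nu_i$ to the uniform measure. Proposition \ref{prop:hyper} and the Cauchy--Schwarz inequality give
\[
Z'\le\Lambda\EE_z\int\norm{v_{z,\zeta}}_1\norm{v_{z,\zeta}}_2\,d\zeta
\le\Lambda\Big(\EE_z\int\norm{v_{z,\zeta}}_1^2\,d\zeta\Big)^{1/2}=\Lambda\sqrt{Z''}.
\]

We make the first change in all $r$ coordinates, and only afterwards the second. This order keeps the exponent of $\Lambda$ independent of $m$. Starting from \eqref{eq:Z0}, we arrive at
\begin{equation}\label{eq:eta}
\eta:=\EE_{h,h'\in G^r}\square(h,h')W(\partial\varphi(h,h'))\ge(\delta/4)^{O_{d,R}(1)}\Lambda^{-2^{r+1}}.
\end{equation}

\subsection{From small weight to vanishing}

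Keep the notation $z,S_z,\psi_z$ with $i=1$; all variables are now uniform. For given $z$ and $h_1'$, let
\[
S'=\{x\in S_z:W(\psi_z(x)-\psi_z(h_1'))\ge\eta/2\},
\]
and let $\beta$ be the density of $S'$ in $G$. By \eqref{eq:eta}, $\EE_{z,h_1'}\beta\ge\eta/2$. Let $p_z$ be the proportion of pairs $(x,x')\in G^2$ such that $x,x'\in S_z$ and $\psi_z(x)=\psi_z(x')$.

For $\xi\in\widehat G$ define the non-negative function
\[
v_\xi(y)=\Big|\EE_x1_{S'}(x)e(\psi_z(x)y+\xi x)\Big|^2\qquad(y\in G).
\]
Orthogonality of characters shows that $\norm{v_\xi}_1\le p_z$ and $\sum_\xi\norm{v_\xi}_1=\beta\le1$. It also shows that $M^3\sum_\xi\norm{v_\xi}_2^2$ counts the additive quadruples in $S'$ which $\psi_z$ maps to additive quadruples.

The function $\psi_z$ is a signed sum of $2^{r-1}$ functions. On $S_z$, each of them selects a Fourier coefficient of size at least $\delta/2$ of the derivative of a fixed function bounded by $1$. So Lemma \ref{lem:quad} gives
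\begin{equation}\label{eq:energy}
\sum_\xi\norm{v_\xi}_2^2\ge\beta^4(\delta/2)^{2^{r+2}}.
\end{equation}

On the other hand, each frequency of $v_\xi$ has the form $\theta-\theta'$ with $W(\theta),W(\theta')\ge\eta/2$. For such a frequency,
\[
e^{-mw_0(\theta-\theta')}\ge\sqrt{W(\theta)W(\theta')}\ge\eta/2.
\]
Proposition \ref{prop:hyper} therefore gives $\norm{v_\xi}_2\le(2\Lambda/\eta)\norm{v_\xi}_1$. Hence the left side of \eqref{eq:energy} is at most $(2\Lambda/\eta)^2p_z$. Averaging over $z$ and $h_1'$, we conclude that
\begin{equation}\label{eq:p}
p:=\EE_zp_z\ge(\eta/2)^6\Lambda^{-2}(\delta/2)^{2^{r+2}}.
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The number $p$ is the proportion of pairs $(h,h')$ with $\square(h,h')=1$ and $\partial\varphi(h,h')=0$. Fix $h'$ for which these conditions hold for a proportion at least $p$ of all $h$. Every such $h$ lies in $S$ and satisfies
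\[
\varphi(h)=-\sum_{\omega\ne0}(-1)^{|\omega|}\varphi(h^\omega).
\]
Each term on the right omits a coordinate of $h$. Applying Lemma \ref{lem:lowrank} to the right side, we get $\norm u_{U^{d-1}}^2\ge p\delta^2/4$. Together with \eqref{eq:Lambda}, \eqref{eq:eta} and \eqref{eq:p}, this yields
\[
\norm u_{U^{d-1}}\ge(\delta/4)^{O_{d,R}(1)}B^{-O_d(1)}.
\]
Since $\delta=\norm u_{U^d}^{2^d}$, the theorem follows.
\end{proof}

\end{document}
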